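# Morphology of a dilute trapped Bose gas from its exact angular-momentum variance in the Thomas–Fermi regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ordering of the three angular-momentum variances of trapped bosons can depend on whether many-body or mean-field theory is used. We determine these variances for the true ground state of bosons with a smooth short-range repulsion in an arbitrary three-dimensional harmonic trap. The results hold throughout the dilute Thomas–Fermi regime, with no further relation between the particle number and the scattering length. The many-body variance per particle grows linearly with the chemical potential $\mu$, whereas the Gross–Pitaevskii variance grows like $\ln\mu$. Both coefficients are found explicitly. It follows that the two theories order the variances differently in a centered trap, on an explicit open set of trap frequencies. Cyclic reorderings are excluded in a centered trap, while translations can produce all six permutations. For hard spheres we obtain two-sided bounds that suffice to establish a reordering. The proofs assume neither condensation nor hydrodynamics.

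## I. INTRODUCTION

Gross–Pitaevskii theory gives the energy, density, and condensate of trapped bosons exactly when the particle number $N$ tends to infinity at fixed $Na$, where $a$ is the scattering length [1,2]. The energy and density remain correct when $Na$ also diverges, as long as the gas is dilute [3]. Variances of many-particle operators behave differently. They retain a contribution from correlations even when condensation is complete [4].

In two dimensions this contribution can reverse the anisotropy of a variance, both after a quench [5] and in the ground state of a double well [6]. Alon [7] took the question to three dimensions and classified the outcomes by the permutation that relates the many-body and mean-field orderings. His examples are a quench, for position and momentum, and the harmonic-interaction model, for angular momentum (see also [8]). The angular-momentum variance of a gas with short-range forces was not determined there.

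Two other lines of work bear on this problem. At fixed $Na$, the Bogoliubov spectrum of trapped bosons has been derived [9,10], and a central limit theorem is known for bounded observables on a torus [11]. Separately, hydrodynamics predicts that a rotation of the trap excites the scissors mode [12], whose sum rules are well known [13,14]. Assuming that this mode carries all the angular-momentum strength would give the many-body coefficient found below. We are not aware of an earlier proof of that assumption from the $N$-body Schrödinger equation.

Here we prove it and deduce the anisotropy classes. Compared with [7], a solvable model is replaced by a general smooth short-range repulsion, and selected parameter values by a classification over trap frequencies. The main step shows that the ground state offers no resistance to shear at leading order. It uses a volume-preserving flow in which close pairs of bosons move rigidly. This construction is related to Feynman–Cohen backflow [15] and to deformations used for classical point processes [16].

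Section II contains the definitions and a bound valid for every $N$. Section III A gives the variances, and Secs. III B and III C treat centered and translated traps. Section IV is a summary. The longer estimates are proved in Appendices A–C.

## II. THEORY

With $\hbar=m=1$ and $\mathbf r_{jk}=\mathbf r_j-\mathbf r_k$, the Hamiltonian is

$$
H=\sum_{j=1}^N\Big[-\tfrac12\nabla_j^2+V(\mathbf r_j)\Big]+\sum_{j<k}W(\mathbf r_{jk}),\tag{1}
$$

where $V=\frac12(\omega_x^2x^2+\omega_y^2y^2+\omega_z^2z^2)$ and $W(\mathbf r)=a^{-2}w(\mathbf r/a)$. The positive frequencies and the profile $w$ are fixed. The profile is radial and nonnegative, vanishes for $r>R_w$, and is bounded apart from a possible hard core. It has unit scattering length: the solution of $-\nabla^2f+wf=0$ is $1-1/r$ for $r>R_w$. We call the interaction *smooth* if $w\in C^2(\mathbb R^3)$.

We use the following standard facts. The spectrum of $H$ is discrete. The ground state $\Psi$ is positive and unique, even without imposing Bose symmetry. Both $\Psi$ and $\nabla\Psi$ are square integrable against every polynomial weight.

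Let $E_n$ be the ground-state energy of $n$ particles with the same $V$ and $W$, and put $K=H-E_N$. Brackets denote expectations in $\Psi$, and $\overline{x^2}=\langle x_1^2\rangle$. For $\hat O=\sum_j\hat o_j$ define

$$
{\rm Var}_{\rm MB}(\hat O)=\frac{\langle\hat O^2\rangle-\langle\hat O\rangle^2}{N},\qquad
{\rm Var}_{\rm GP}(\hat O)=\|\hat o\psi\|^2-\langle\psi,\hat o\psi\rangle^2 .
$$

Here $\psi>0$ is the normalized minimizer of $\int(\frac12|\nabla\psi|^2+V\psi^2+\frac g2\psi^4)$, with $g=4\pi Na$. Following [7], three Cartesian components have anisotropy class $\{1\}$, $\{1,2\}$, or $\{1,2,3\}$ when their two orderings differ by the identity, a transposition, or a three-cycle, respectively.

The *dilute Thomas–Fermi limit* is any sequence of $(N,a)$ along which

$$
\mu:=\tfrac12(15Na\,\omega_x\omega_y\omega_z)^{2/5}\to\infty,\qquad \mu a^2\to0 .\tag{2}
$$

The gas parameter at the trap center is $\mu a^2/4\pi$, so the second condition is just diluteness. Our statements hold along every such sequence. Their errors are therefore uniformly small once $\mu$ is large and $\mu a^2$ is small. In particular, they cover the setting of [7]: a fixed, sufficiently large $g$ and all sufficiently large $N$.

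Two published results enter the proofs. The first is the Thomas–Fermi energy theorem [3, Theorem 6.3]: for every fixed profile as above, in the limit (2),

$$
E_N=\big(\tfrac57+o(1)\big)N\mu .\tag{3}
$$

The second is Dyson's lemma [17]. If $\widetilde W\ge0$ is radial, supported in $R_wa<r\le\ell$, and satisfies $\int\widetilde W=4\pi a$, then

$$
\int_{r\le\ell}\big(|\nabla f|^2+W|f|^2\big)\ge\int\widetilde W|f|^2 .\tag{4}
$$

Replacing $\omega_x^2$ by $\omega_x^2+\lambda$ gives a ground-state energy of at most $E_N+\frac12\lambda N\overline{x^2}$. Apply (3) to both traps and let $\lambda\to0$ from either side. This yields

$$
\overline{x^2}=\Big(\frac{2}{7\omega_x^2}+o(1)\Big)\mu,\qquad
E_N-\Big\langle\sum_jV(\mathbf r_j)\Big\rangle=\big(\tfrac27+o(1)\big)N\mu,\tag{5}
$$

with the corresponding formulas for $y$ and $z$.

For a real, locally Lipschitz function $h$ on $\mathbb R^{3N}$, with $h$ and $\nabla h$ polynomially bounded, integration by parts gives

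$$
\langle h\Psi,Kh\Psi\rangle=\tfrac12\langle|\nabla h|^2\rangle .\tag{6}
$$

Let $U$ be a smooth divergence-free field on $\mathbb R^{3N}$ of at most linear growth. Then $\Phi=U\cdot\nabla\Psi$ is orthogonal to $\Psi$, and $\langle h\Psi,\Phi\rangle=-\frac12\langle U\cdot\nabla h\rangle$. The vectors $h\Psi$ form a core for the quadratic form of $K$. Hence Cauchy–Schwarz and (6) give

$$
\langle\Phi,K^{-1}\Phi\rangle\le\tfrac12\langle|U|^2\rangle .\tag{7}
$$

We associate with $\hat L_Z$ the constants

$$
\Delta_Z=\omega_y^2-\omega_x^2,\quad
\Omega_Z=\sqrt{\omega_x^2+\omega_y^2},\quad
G_Z=\frac{\Delta_Z^2}{\omega_x^2\omega_y^2},\quad
M_Z=\frac{G_Z}{7\Omega_Z}.\tag{8}
$$

Those for $\hat L_X$ and $\hat L_Y$ follow by cyclic permutation. It suffices to discuss $\hat L_Z$.

**Theorem 1.** *Let $\delta=\overline{x^2}-\overline{y^2}$ and $\Sigma=\overline{x^2}+\overline{y^2}$. For every $N$ and $a$, hard cores included,*

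$$
\frac{|\delta|}{2\Sigma}\sqrt{\Delta_Z\,\delta\,\Sigma}\;\le\;{\rm Var}_{\rm MB}(\hat L_Z)\;\le\;\frac12\sqrt{\Delta_Z\,\delta\,\Sigma}.\tag{9}
$$

*Proof.* Put $D=i\hat L_Z=\sum_j(x_j\partial_{y_j}-y_j\partial_{x_j})$ and $F=\sum_jx_jy_j$. A rotation changes only the trap term of $H$. Differentiating the rotated Schrödinger equation with respect to the angle, and using that $K$ is closed, gives

$$
KD\Psi=-\Delta_ZF\Psi .\tag{10}
$$

If $\Delta_Z=0$, then $D\Psi=0$ and there is nothing to prove. Otherwise let $\sigma$ be the spectral measure of $K$ in the vector $D\Psi/\sqrt N$, and let $m_p=\int E^p\,d\sigma(E)$. Since $\langle\hat L_Z\rangle=0$, the variance is $m_0$. From (10), (6), and (7),

$$
m_1=\frac{\Delta_Z}{2N}\langle DF\rangle=\frac{\Delta_Z\delta}{2},\qquad
m_3=\frac{\Delta_Z^2}{2N}\langle|\nabla F|^2\rangle=\frac{\Delta_Z^2\Sigma}{2},\qquad
m_{-1}\le\frac\Sigma2 .\tag{11}
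$$

Hölder's inequality gives $m_1^{3/2}m_3^{-1/2}\le m_0\le(m_1m_{-1})^{1/2}$, which is (9). ∎

The relations (11) are the sum rules and the rigid-body bound of [13,14]. They fix the variance up to the deformation factor $|\delta|/\Sigma$. The next section removes this uncertainty.

## III. APPLICATIONS

### A. Many-body and mean-field variances of a dilute gas in the Thomas–Fermi regime

**Theorem 2.** *For every smooth interaction and $\alpha=X,Y,Z$, in the limit (2),*

$$
{\rm Var}_{\rm MB}(\hat L_\alpha)=\big(M_\alpha+o(1)\big)\,\mu .\tag{12}
$$

*The strength of $\hat L_Z$ concentrates at the scissors frequency:*

$$
\int|E-\Omega_Z|\,d\sigma(E)=o(\mu).\tag{13}
$$

*Without smoothness, and in particular for hard spheres, one has for $\Delta_\alpha\ne0$*

$$
M_\alpha-o(1)\le\frac{{\rm Var}_{\rm MB}(\hat L_\alpha)}{\mu}\le\frac{\Omega_\alpha^2}{|\Delta_\alpha|}M_\alpha+o(1).\tag{14}
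$$

*Proof.* Inserting (5) into (9) gives (14). Inserting it into (11) gives

$$
m_1=\big(\Omega_ZM_Z+o(1)\big)\mu,\qquad m_{-1}=O(\mu).\tag{15}
$$

Now let $w$ be smooth. Since $F$ is harmonic, $KF\Psi=-\sum_j(y_j\partial_{x_j}+x_j\partial_{y_j})\Psi$. Together with (10), this gives the exact identity

$$
(K^2-\Omega_Z^2)D\Psi=B\Psi,\qquad
B=\sum_j(S\mathbf r_j)\cdot\nabla_j,\qquad
S\mathbf r=2(\omega_y^2y,\,-\omega_x^2x,\,0).\tag{16}
$$

The field $S\mathbf r$ is divergence free and tangent to the level surfaces of $V$. It shears the gas without changing its trap energy.

Appendix B proves that for every $\kappa>2R_w$ one can write $B\Psi=\Phi_1+\Phi_2$, with both terms orthogonal to $\Psi$, such that

$$
\limsup\frac{\langle\Phi_1,K\Phi_1\rangle}{N\mu}\le\frac C\kappa,\qquad
\lim\frac{\langle\Phi_2,K^{-1}\Phi_2\rangle}{N\mu}=0 .\tag{17}
$$

The constant $C$ does not depend on $\kappa$. Since $E/(1+E^2)\le\min(E,E^{-1})$, Eq. (16) implies

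$$
I:=\int\frac{E\,(E^2-\Omega_Z^2)^2}{1+E^2}\,d\sigma
\le\frac2N\Big[\langle\Phi_1,K\Phi_1\rangle+\langle\Phi_2,K^{-1}\Phi_2\rangle\Big].
$$

The left side is independent of $\kappa$. Taking the limit (2) and then $\kappa\to\infty$ shows that $I=o(\mu)$.

For each $\epsilon>0$ there is a constant $C_\epsilon$ such that, for all $E>0$,

$$
|E-\Omega_Z|\le\frac\epsilon E+C_\epsilon\frac{E\,(E^2-\Omega_Z^2)^2}{1+E^2}.
$$

Indeed, the first term on the right suffices near $0$ and near $\Omega_Z$. Elsewhere the second term is positive and grows cubically. Thus $\int|E-\Omega_Z|\,d\sigma\le\epsilon m_{-1}+C_\epsilon I$, and (15) gives (13). Finally, (13) implies $\Omega_Zm_0=m_1+o(\mu)$, which is (12). ∎

Equation (13) also determines the autocorrelation function. Uniformly on bounded time intervals,

$$
\frac{\langle\hat L_Z(t)\hat L_Z(0)\rangle}{N\mu}\longrightarrow M_Ze^{-i\Omega_Zt}.
$$

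The mean-field variances have a different origin. The Thomas–Fermi wave function has infinite angular-momentum variance in an anisotropic trap, and the divergence is cut off by the boundary layer of the cloud. Appendix C proves the following.

**Theorem 3.** *As $\mu\to\infty$,*

$$
{\rm Var}_{\rm GP}(\hat L_\alpha)=\Big(\frac{G_\alpha}6+o(1)\Big)\ln\mu,\tag{18}
$$

$$
{\rm Var}_{\rm GP}(\hat P_X)=\Big(\frac{5\omega_x^2}{12}+o(1)\Big)\frac{\ln\mu}{\mu},\qquad
{\rm Var}_{\rm GP}(\hat X)=\Big(\frac2{7\omega_x^2}+o(1)\Big)\mu,\tag{19}
$$

*and likewise for the other two directions.*

For a smooth interaction and $\Delta_\alpha\neq0$ we therefore have

$$
\frac{{\rm Var}_{\rm MB}(\hat L_\alpha)}{{\rm Var}_{\rm GP}(\hat L_\alpha)}
=\big(1+o(1)\big)\frac{6}{7\Omega_\alpha}\,\frac{\mu}{\ln\mu}.\tag{20}
$$

Mean-field theory underestimates the variance by a diverging factor. This factor depends on the axis through $\Omega_\alpha$, so it can change the ordering.

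### B. Anisotropy classes of the ground state in a centered trap

From now on $\omega_x<\omega_y<\omega_z$. All orderings are asserted for sufficiently large $\mu$ and sufficiently small $\mu a^2$.

Center-of-mass separation gives ${\rm Var}_{\rm MB}(\hat X)=1/2\omega_x$ and ${\rm Var}_{\rm MB}(\hat P_X)=\omega_x/2$, as used in [7]. Comparison with (19) shows that position and momentum have class $\{1\}$. For the angular momentum the class depends on the trap.

**Theorem 4.** *Let the interaction be smooth. In both theories $\hat L_Y$ has the largest variance, so class $\{1,2,3\}$ does not occur. The class is $\{1,2\}$ if*

$$
1<\frac{G_X}{G_Z}<\sqrt{\frac{\omega_y^2+\omega_z^2}{\omega_x^2+\omega_y^2}},\tag{21}
$$

*and it is $\{1\}$ if either inequality is strictly reversed. For every $\omega_x<\omega_y$, condition (21) defines a nonempty interval $\omega_y^2/\omega_x<\omega_z<\omega_*$.*

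*Proof.* By (12) and (18), we must compare the ordering of the $M_\alpha$ with that of the $G_\alpha$. Each $G_\alpha$ equals $(\rho-1/\rho)^2$, where $\rho>1$ is the ratio of the two relevant frequencies. Hence $G_Y$ is the largest, and $G_X>G_Z$ precisely when $\omega_z>\omega_y^2/\omega_x$.

Since $\Omega_Y<\Omega_X$, we have $M_Y>M_X$. For $s>s_0>0$, the function $(s-s_0)^2/(ss_0\sqrt{s+s_0})$ has logarithmic derivative

$$
\frac2{s-s_0}-\frac1s-\frac1{2(s+s_0)}>0 .
$$

Taking $s_0=\omega_x^2$ gives $M_Y>M_Z$.

Only $\hat L_X$ and $\hat L_Z$ remain to be compared. They satisfy $M_X/M_Z=(G_X/G_Z)\,\Omega_Z/\Omega_X$ with $\Omega_X>\Omega_Z$, which gives (21) and its converse. Taking $s_0=\omega_y^2$ shows that $M_X$ increases from $0$ to $\infty$ with $\omega_z$. There is thus a unique $\omega_*$ at which $M_X=M_Z$, and it exceeds $\omega_y^2/\omega_x$. ∎

For the frequencies $(1,2,5)$ the coefficients are:

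| | $\hat L_X$ | $\hat L_Y$ | $\hat L_Z$ |
|---|---|---|---|
| $G_\alpha$ (mean field) | 4.41 | 23.04 | 2.25 |
| $7M_\alpha$ (many body) | 0.82 | 4.52 | 1.01 |

The mean-field ordering is $Y>X>Z$ and the many-body ordering is $Y>Z>X$.

Hard spheres also show class $\{1,2\}$. For the frequencies $(1,3,10)$ we have $(G_X,G_Y,G_Z)\approx(9.20,98.01,7.11)$. By (14), the quantity $7\,{\rm Var}_{\rm MB}/\mu$ is eventually below $1.06$ for $\hat L_X$, between $2.24$ and $2.82$ for $\hat L_Z$, and above $9.75$ for $\hat L_Y$. These strict inequalities persist for nearby frequencies.

The harmonic-interaction model, $W=\lambda_0r^2$, does not show this effect. The Jacobi transformation is orthogonal, so $\hat L_Z$ is the sum of the angular momenta of the Jacobi coordinates. The ground state is a product of Gaussians in these coordinates. With $\tilde\omega^2=\omega^2+2N\lambda_0$, it follows that

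$$
N\,{\rm Var}_{\rm MB}(\hat L_Z)=(N-1)\frac{(\tilde\omega_x-\tilde\omega_y)^2}{4\tilde\omega_x\tilde\omega_y}+\frac{(\omega_x-\omega_y)^2}{4\omega_x\omega_y}.
$$

At fixed $N\lambda_0$, the variance per particle tends to the mean-field value. The correlation term of the centered model therefore vanishes, contrary to the expression given in [7,8]. The translation terms of [7] are unaffected.

### C. Anisotropy classes of the ground state in a translated trap

Move the trap center to $\mathbf r_0=\sqrt\mu\,(d_x,d_y,d_z)$, a displacement on the scale of the cloud radius. Then $\hat L_X$ acquires the term $y_0\hat P_Z-z_0\hat P_Y$. Reflection symmetry removes the cross terms from the variance in both theories, as in [7]. Theorems 2 and 3 give

$$
\begin{aligned}
\frac{{\rm Var}_{\rm MB}(\hat L_X;\mathbf r_0)}{\mu}&\to \mathcal M_X=M_X+\tfrac12(d_y^2\omega_z+d_z^2\omega_y),\\
\frac{{\rm Var}_{\rm GP}(\hat L_X;\mathbf r_0)}{\ln\mu}&\to \mathcal G_X=\tfrac16G_X+\tfrac5{12}(d_y^2\omega_z^2+d_z^2\omega_y^2),
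\end{aligned}\tag{22}
$$

together with the cyclic permutations. These formulas decide the class whenever there are no ties.

**Theorem 5.** *Let the interaction be smooth and $\omega_z<\omega_x+\omega_y$. Each of the six many-body orderings occurs, together with the mean-field ordering $X>Y>Z$, on a nonempty open set of displacements $\mathbf d$. In particular, all three classes occur in the same trap.*

*Proof.* Put $\Pi=\omega_x\omega_y\omega_z$. Start from $d_x^2=c\,\omega_x(\omega_y+\omega_z-\omega_x)$ and its cyclic permutations, all positive for $c>0$. Then

$$
\mathcal M_\alpha=M_\alpha+c\Pi,\qquad
\mathcal G_\alpha=\tfrac16G_\alpha+\tfrac5{12}c\Pi\gamma_\alpha,\qquad
\gamma_X=\omega_y+\omega_z+\frac{(\omega_z-\omega_y)^2}{\omega_x},
$$

with $\gamma_Y$ and $\gamma_Z$ defined cyclically. Direct subtraction gives

$$
\gamma_X-\gamma_Y=\frac{(\omega_y-\omega_x)(\omega_x+\omega_y-\omega_z)^2}{\omega_x\omega_y}>0,
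$$

$$
\gamma_Y-\gamma_Z=\frac{(\omega_z-\omega_y)(\omega_y+\omega_z-\omega_x)^2}{\omega_y\omega_z}>0 .
$$

The linear map from $(d_x^2,d_y^2,d_z^2)$ to $(\mathcal M_\alpha-M_\alpha)$ has determinant $\Pi/4\neq0$. A correction of the $d^2$'s that is independent of $c$ can therefore put the $\mathcal M_\alpha$ in any strict order. For large $c$, this correction preserves both the positivity of the $d^2$'s and $\mathcal G_X>\mathcal G_Y>\mathcal G_Z$. The strict inequalities persist for nearby $\mathbf d$. ∎

## IV. SUMMARY

For smooth short-range repulsion, we have determined the leading angular-momentum variances of harmonically trapped bosons throughout the dilute Thomas–Fermi regime. The many-body variance is the zero-point fluctuation of the scissors mode and equals $\mu G_\alpha/7\Omega_\alpha$ to leading order. The mean-field variance comes from the edge of the cloud and equals $\frac16G_\alpha\ln\mu$ to leading order.

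The extra factor $1/\Omega_\alpha$ produces class $\{1,2\}$ in centered traps satisfying (21), and it never produces class $\{1,2,3\}$. When the three frequencies obey the triangle inequality, translations produce every permutation.

The results give no rate of convergence. They do not decide the classes at intermediate coupling or on the boundaries of (21). For hard spheres the bounds (14) hold, but the exact coefficient remains to be proved.

## APPENDIX A: CLUSTERS OF CLOSE PARTICLES IN THE GROUND STATE

In Appendices A and B the interaction is smooth, $\mu$ is large, and $\mu a^2$ is small. Constants are independent of $N$ and $a$. Put $\xi=\mu^{-1/2}$.

Let $\mathcal N_k(s)$ be the expected number of ordered $k$-tuples of distinct particles whose last $k-1$ members lie within distance $s$ of the first. We prove that, for fixed $k\ge2$ and $s\le\xi$,

$$
\mathcal N_k(s)\le C_kN\,(\mu s^3/a)^{k-1}.\tag{A1}
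$$

The particle-removal argument used here goes back to the density inequalities of [18].

**1. Removing one particle.** Add to the $(n-1)$-particle ground state a particle in the orbital $\mu^{-3/4}\varphi(\mathbf r/\sqrt\mu)$, where $\varphi\in C_c^\infty$ is fixed and normalized. We have $\int W=Ca$ and $Na=C\mu^{5/2}$. Thus, for $n\le N$,

$$
E_n-E_{n-1}\le C\mu+CNa\mu^{-3/2}\le C\mu .\tag{A2}
$$

Bound the Hamiltonian of particles $2,\dots,N$ below by $E_{N-1}$. Then (6) gives, for bounded Lipschitz $h$,

$$
\int\Big[\tfrac12|\nabla_1(h\Psi)|^2+\sum_{k\ge2}W(\mathbf r_{1k})h^2\Psi^2\Big]
\le\tfrac12\langle|\nabla h|^2\rangle+C\mu\langle h^2\rangle .\tag{A3}
$$

**2. The cost of a neighbor.** Let $\varrho\ge R_wa$, and let $\bar f$ be the mean of a real function $f$ over the ball of radius $2\varrho$ about the origin. On this ball, $\|f-\bar f\|_6\le C\|\nabla f\|_2$. The norm $\|W\|_{3/2}$ is independent of $a$, so

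$$
\bar f^2\int W\le2\int Wf^2+2\|W\|_{3/2}\|f-\bar f\|_6^2\le C\int(|\nabla f|^2+Wf^2).
$$

With Poincaré's inequality and $\varrho\ge a$, this gives $\int(\frac12|\nabla f|^2+Wf^2)\ge ca\varrho^{-3}\int f^2$ on the ball.

Freeze $\mathbf r_2,\dots,\mathbf r_N$ and choose a maximal $\varrho$-separated subset of these points. The balls of radius $2\varrho$ about the chosen points have bounded overlap. They cover all positions within distance $\varrho$ of a frozen particle. Let $\chi_1$ be the indicator that particle 1 has another particle within distance $\varrho$. Summing over the balls and using (A3), we obtain

$$
ca\varrho^{-3}\langle h^2\chi_1\rangle\le\tfrac12\langle|\nabla h|^2\rangle+C\mu\langle h^2\rangle .\tag{A4}
$$

**3. Local particle numbers.** Define $n_j=\sum_ke^{-|\mathbf r_{jk}|/\xi}$, including the term $k=j$. For an integer $p\ge1$, the function $h=n_1^{p/2}$ obeys $|\nabla h|^2\le\frac12p^2\mu h^2$.

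Choose $\varrho^3=c_pa/\mu$ with $c_p$ small enough that (A4) gives $\langle n_1^p\chi_1\rangle\le\frac12\langle n_1^p\rangle$. Diluteness ensures $R_wa\le\varrho\le\xi$. Call a particle isolated if no other lies within distance $\varrho$. By symmetry,

$$
\Big\langle\sum_jn_j^p\Big\rangle\le2\Big\langle\sum_{j\ \rm isolated}n_j^p\Big\rangle .
$$

Partition space into cubes of side $\xi$, labeled by $Q\in\mathbb Z^3$, with occupations $N_Q$. Each cube holds at most $C(\xi/\varrho)^3=C_p\xi/a$ isolated particles. For a particle $j$ in cube $Q$,

$$
cN_Q\le n_j\le C\sum_{Q'}e^{-|Q-Q'|}N_{Q'} .
$$

Young's convolution inequality now gives, in every configuration,

$$
\sum_{j\ \rm isolated}n_j^p\le C_p\frac\xi a\sum_QN_Q^p\le C_p\frac\xi a\sum_jn_j^{p-1}.
$$

Induction on $p$ yields

$$
\Big\langle\sum_jn_j^p\Big\rangle\le C_pN(\xi/a)^p.\tag{A5}
$$

**4. Passing to smaller distances.** Let $\rho_k$ be the marginal of $\Psi^2$ in the first $k$ particles. Let $\mathsf p_t$ be the kernel of $e^{t\nabla^2/2}$ on $\mathbb R^{3k}$.

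In the Feynman–Kac formula for $\Psi=e^{-tK}\Psi$, drop all potentials involving these $k$ particles. They are nonnegative, so this gives a pointwise upper bound. Take the $L^2$ norm in the remaining variables. Minkowski's and Jensen's inequalities give

$$
\rho_k\le e^{2t(E_N-E_{N-k})}\,\mathsf p_t*\rho_k .
$$

For $t=\xi^2$, the prefactor is at most $C_k$ by (A2).

Let $\boldsymbol\gamma_1,\dots,\boldsymbol\gamma_k$ be independent centered Gaussian vectors with variance $\xi^2$ in each coordinate. For $s\le\xi$,

$$
\Pr(|\mathbf y+\boldsymbol\gamma_j|\le s)\le C(s/\xi)^3e^{-|\mathbf y|/\xi}.
$$

Condition on $\boldsymbol\gamma_1$ and use $\mathbb E\,e^{(k-1)|\boldsymbol\gamma_1|/\xi}\le C_k$. This gives

$$
\mathsf p_{\xi^2}*\prod_{j=2}^k\mathbf 1_{|\mathbf r_{1j}|\le s}\le C_k(s/\xi)^{3(k-1)}\prod_{j=2}^ke^{-|\mathbf r_{1j}|/\xi}.
$$

Hence $\mathcal N_k(s)\le C_k(s/\xi)^{3(k-1)}\langle\sum_jn_j^{k-1}\rangle$, and (A5) proves (A1).

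## APPENDIX B: SHEAR OF THE GROUND STATE WITH RIGID MOTION OF CLOSE PAIRS

We prove (17). Fix $\kappa>2R_w$ and put $\ell=\kappa a$. The constants $C$ are independent of $\kappa$, and $o(\cdot)$ refers to the limit (2) at fixed $\kappa$.

**1. The flow.** Let $\chi$ be a smooth radial cutoff, equal to $1$ for $r\le1$ and $0$ for $r\ge2$. Define

$$
\mathbf b=-(\partial_y,-\partial_x,0)\big[\chi(\mathbf r/\ell)(\omega_x^2x^2+\omega_y^2y^2)/2\big].
$$

This field is odd and divergence free. It equals $-S\mathbf r/2$ for $r\le\ell$ and vanishes for $r\ge2\ell$. Its derivatives of order $i=0,1,2$ are bounded by $C\ell^{1-i}$. We write $\mathbf b'$ for its Jacobian matrix. Set

$$
U_j=S\mathbf r_j+\sum_{k\ne j}\mathbf b(\mathbf r_{jk}),\qquad
A=\sum_jU_j\cdot\nabla_j,\qquad
\Phi_1=A\Psi,\qquad\Phi_2=(B-A)\Psi .
$$

The fields defining $A$ and $B-A$ are divergence free, so $\Phi_1$ and $\Phi_2$ are orthogonal to $\Psi$.

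Write $j\sim k$ if $j\neq k$ and $|\mathbf r_{jk}|\le2\ell$. We distinguish four types of connected component of this graph:

- single particles;
- *tight pairs*, which are two-particle components with $|\mathbf r_{jk}|\le\ell$;
- the remaining two-particle components;
- components with at least three particles, whose members we call *crowded*.

Let $\nu_j$ count the other particles within distance $4\ell$ of particle $j$. A crowded particle has $\nu_j\ge2$. If $j\sim k$, then each of the two particles has at most $\min(\nu_j,\nu_k)$ neighbors, and therefore

$$
|U_j-U_k|\le C\ell\min(\nu_j,\nu_k).\tag{B1}
$$

A tight pair moves rigidly, with $U_j=U_k=S(\mathbf r_j+\mathbf r_k)/2$.

Put $\mathbf p_j=\nabla_j\Psi$. Equation (A1) gives $\mathcal N_k(8\ell)\le C_kN(\kappa^3\mu a^2)^{k-1}$. We need three consequences:

$$
\Big\langle\sum_j\nu_j^2\Big\rangle=o(N),\qquad
\Big\langle\sum_{j\ \rm crowded}\nu_j^3\Big\rangle=o(N\mu a^2),\qquad
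\mathcal C:=\int\sum_{j\ \rm crowded}\nu_j^2|\mathbf p_j|^2=o(N\mu).\tag{B2}
$$

The first quantity is at most $\mathcal N_2(4\ell)+\mathcal N_3(4\ell)$. The second is at most $C[\mathcal N_3(4\ell)+\mathcal N_4(4\ell)]$.

For the third, use $\nu_j^2\le2\nu_j(\nu_j-1)$ and apply (A3) to $h=\chi(\mathbf r_{12}/4\ell)\chi(\mathbf r_{13}/4\ell)$. Summing over ordered triples gives

$$
\mathcal C\le C(\ell^{-2}+\mu)\,\mathcal N_3(8\ell)\le C\kappa^4N\mu\,(\mu a^2).
$$

By (7) and (B2), $\langle\Phi_2,K^{-1}\Phi_2\rangle\le C\ell^2\langle\sum_j\nu_j^2\rangle=o(N\mu)$. This is the second assertion of (17).

**2. Second variation of the energy.** Let $\phi_t$ be the volume-preserving flow of $U$, and let $e(t)$ be the energy of $\Psi_t=\Psi\circ\phi_t$. Then

$$
e(t)-E_N=\langle\Psi_t-\Psi,K(\Psi_t-\Psi)\rangle,
$$

and $(\Psi_t-\Psi)/t\to\Phi_1$ in $L^2$. Lower semicontinuity of the quadratic form gives $\langle\Phi_1,K\Phi_1\rangle\le\frac12e''(0)$.

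Let $J$ be the Jacobian matrix of $U$, let $\dot J=(U\cdot\nabla)J$, and let $\mathcal V$ be the total potential in (1). Write $\mathbf p=(\mathbf p_1,\dots,\mathbf p_N)$. A change of variables gives

$$
e(t)=\tfrac12\int|P_t^{\mathsf T}\mathbf p|^2+\int(\mathcal V\circ\phi_{-t})\Psi^2,
$$

where $P_t$ is the inverse of the Jacobian matrix of $\phi_{-t}$. It has the expansion $P_t=1+tJ+\frac12t^2(J^2-\dot J)+O(t^3)$. The decay of $\Psi$ and $\nabla\Psi$ permits two differentiations under the integrals, so

$$
e''(0)=\int\Big[|J^{\mathsf T}\mathbf p|^2+(J^{\mathsf T}\mathbf p)\cdot(J\mathbf p)-\mathbf p\cdot\dot J\mathbf p\Big]+\langle A^2\mathcal V\rangle .\tag{B3}
$$

**3. Potential terms.** The field $S\mathbf r$ annihilates $V$. Since $\nabla V$ is linear and $\mathbf b$ is odd,

$$
A\sum_jV(\mathbf r_j)=\sum_{j<k}(\mathbf b\cdot\nabla V)(\mathbf r_{jk}).
$$

The gradient of $\mathbf b\cdot\nabla V$ is bounded by $C\ell$. By (B1), $|A^2\sum_jV(\mathbf r_j)|\le C\ell^2\sum_j\nu_j^2$, whose expectation is $o(N\mu)$.

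For the interaction,

$$
A^2W(\mathbf r_{jk})=(U_j-U_k)\cdot W''(U_j-U_k)+\nabla W\cdot A(U_j-U_k),
$$

where $W''$ is the Hessian and $AU_j=SU_j+\sum_{l\ne j}\mathbf b'(\mathbf r_{jl})(U_j-U_l)$. Two particles within the range of $W$ either form a tight pair or are crowded.

For a tight pair the expression vanishes. For crowded particles, (B1) gives $|A(U_j-U_k)|\le C\ell(\nu_j^2+\nu_k^2)$, so that $|A^2W|\le C\kappa^2a^{-2}(\nu_j^2+\nu_k^2)$. Each $j$ belongs to at most $\nu_j$ such pairs. The second estimate in (B2) now gives

$$
\langle A^2\mathcal V\rangle=o(N\mu).\tag{B4}
$$

**4. Kinetic terms.** We have

$$
(J\mathbf p)_j=S\mathbf p_j+\sum_{k\sim j}\mathbf b'(\mathbf r_{jk})(\mathbf p_j-\mathbf p_k),
$$

$$
(\dot J\mathbf p)_j=\sum_{k\sim j}\big[(U_j-U_k)\cdot\nabla\mathbf b'\big](\mathbf r_{jk})\,(\mathbf p_j-\mathbf p_k).
$$

The formula for $J^{\mathsf T}\mathbf p$ is the first one with $S$ and $\mathbf b'$ transposed. The bracket in (B3) therefore splits over the components of the graph.

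By (B1) and Cauchy–Schwarz, any component contributes at most $C\sum_j(1+\nu_j)^2|\mathbf p_j|^2$, summed over its members. A component of one or two particles contributes at most $C\sum_j|\mathbf p_j|^2$, since there $|U_j-U_k|\le C\ell$.

For a tight pair, the block of $\dot J$ vanishes and $(J\mathbf p)_j=(J\mathbf p)_k=S(\mathbf p_j+\mathbf p_k)/2$, and similarly for $J^{\mathsf T}$. Its contribution is at most $C|\mathbf p_j+\mathbf p_k|^2$. The kinetic part of (B3) is thus bounded by $C(\mathcal T+\mathcal C)$, where

$$
\mathcal T=\int\Big[\tfrac12\sum_j|\mathbf p_j|^2-\tfrac14\sum_{\rm tight\ pairs}|\mathbf p_j-\mathbf p_k|^2\Big].\tag{B5}
$$

**5. Localization of the kinetic energy.** It remains to show that $\mathcal T$ is small. Localization estimates of this kind were introduced at fixed $Na$ in [2].

Choose a smooth radial $\tilde w\ge0$, supported in $\kappa/2\le r\le\kappa$, with integral $4\pi$. Put $\widetilde W=a^{-2}\tilde w(\cdot/a)$. Apply (4) in the relative coordinate of each pair, whose gradient is $(\nabla_j-\nabla_k)/2$. Pairs within distance $\ell$ that are not tight are crowded, and their relative kinetic energy is at most $\mathcal C$. Consequently,

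$$
\mathcal T\le E_N-\Big\langle\sum_jV(\mathbf r_j)\Big\rangle-\Big\langle\sum_{j<k}\widetilde W(\mathbf r_{jk})\Big\rangle+\mathcal C .\tag{B6}
$$

Let $a(\lambda)$ be the scattering length of $W+\lambda\widetilde W$. The ratio $\alpha(\lambda)=a(\lambda)/a$ depends only on $w+\lambda\tilde w$. First-order variation of the scattering length gives

$$
\alpha'(0)=\frac1{4\pi}\int\tilde w\,(1-1/r)^2\ge1-\frac4\kappa .
$$

For fixed $\lambda>0$, the ground-state energy with this modified interaction is at most $E_N+\lambda\langle\sum\widetilde W\rangle$. By (3), it equals $(\frac57\alpha(\lambda)^{2/5}+o(1))N\mu$. Taking the limit (2) and then $\lambda\downarrow0$, we obtain

$$
\liminf\frac{\langle\sum\widetilde W\rangle}{N\mu}\ge\frac27\Big(1-\frac4\kappa\Big).
$$

Together with (5), (B2), and (B6), this gives $\limsup\mathcal T/N\mu\le8/(7\kappa)$. Equations (B3)–(B5) now prove the first assertion of (17).

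## APPENDIX C: MEAN-FIELD VARIANCES FROM THE BOUNDARY LAYER

The logarithm in the Gross–Pitaevskii kinetic energy is known from boundary-layer theory [19]. It has been established rigorously for isotropic traps [20] and for general planar traps [21]. We give a direct proof of the anisotropic three-dimensional estimates needed in Theorem 3.

Let $\mu_g$ be the Gross–Pitaevskii chemical potential. It is at least the Thomas–Fermi energy per particle, $5\mu/7$. Introduce

$$
u_i=\frac{\omega_ix_i}{\sqrt{2\mu_g}},\qquad
\eta=\sqrt{g/\mu_g}\,\psi,\qquad
\varepsilon=\frac1{2\mu_g},\qquad q=1-|\mathbf u|^2 .
$$

Write $\nabla_\omega=(\omega_i\partial_{u_i})_i$ and $q_\pm=\max(\pm q,0)$. The Gross–Pitaevskii equation becomes $\mathcal L\eta=0$, with $\mathcal L=-\varepsilon^2\nabla_\omega^2+\eta^2-q$. Since $\eta>0$, we have $\mathcal L\ge0$.

The function $\eta$ minimizes

$$
\mathcal F[\zeta]=\int\Big[\varepsilon^2|\nabla_\omega\zeta|^2+\tfrac12(\zeta^2-q_+)^2+q_-\zeta^2\Big],
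$$

because $\mathcal F[\zeta]-\mathcal F[\eta]=\langle\zeta,\mathcal L\zeta\rangle+\frac12\|\zeta^2-\eta^2\|^2$.

Put $\tau=\varepsilon^{2/3}$ and $\zeta=\sqrt\tau\,f(q/\tau)$. Here $f$ is smooth, vanishes for arguments below $1/2$, and equals the square root for arguments above $1$. Then

$$
|\nabla_\omega^2\zeta|\le Cq^{-3/2}\mathbf 1_{q\ge\tau/2},\qquad
\|\zeta^2-q_+\|^2\le C\tau^3=C\varepsilon^2 .
$$

The inequality $\mathcal F[\eta]\le\mathcal F[\zeta]$ gives

$$
\varepsilon^2\|\nabla_\omega(\eta-\zeta)\|^2+\tfrac12\|\eta^2-q_+\|^2+\int q_-\eta^2
\le C\varepsilon^2+2\varepsilon^2\int(\eta-\zeta)\nabla_\omega^2\zeta .
$$

On $q\ge\tau/2$ we have $|\eta-\zeta|\le|\eta^2-q|/\sqrt q+C\sqrt\tau\,\mathbf 1_{q\le\tau}$. Also, $\int_{q\ge\tau/2}q^{-4}\le C\tau^{-3}=C\varepsilon^{-2}$. The last term above is therefore at most $C\varepsilon\|\eta^2-q_+\|+C\varepsilon^2$. Absorbing it into the left side yields

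$$
\|\nabla(\eta-\zeta)\|\le C,\qquad
\|\eta^2-q_+\|^2+\int q_-\eta^2\le C\varepsilon^2 .\tag{C1}
$$

Thus $\eta^2\to q_+$ in $L^1$ with weight $1+|\mathbf u|^2$. In particular, $\|\eta\|^2\to8\pi/15$, and the normalization of $\psi$ gives $\mu_g/\mu\to1$. The position variance in (19) follows.

Let $\theta$ be a Lipschitz function that vanishes for $|\mathbf u|\le2$ and equals $|\mathbf u|$ for $|\mathbf u|\ge3$. Test $\mathcal L\eta=0$ with $\theta^2\eta$. Since $\eta^2-q\ge0$ on the support of $\theta$, we get $\|\nabla_\omega(\theta\eta)\|\le\|\eta\nabla_\omega\theta\|\le C$. With (C1), this implies $\|(1+|\mathbf u|)\nabla(\eta-\zeta)\|\le C$.

Consequently, $\|\mathbf v\cdot\nabla\eta\|=\|\mathbf v\cdot\nabla\zeta\|+O(1)$ for every fixed constant or linear vector field $\mathbf v(\mathbf u)$. The layer $\tau/2\le q\le\tau$ contributes $O(1)$ to the squared norm on the right, so

$$
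\|\mathbf v\cdot\nabla\zeta\|^2=\int_{q\ge\tau}\frac{(\mathbf v\cdot\mathbf u)^2}{q}+O(1)
=\frac{\ln\mu}3\int_{|\mathbf u|=1}(\mathbf v\cdot\mathbf u)^2\,dS+O(1).\tag{C2}
$$

The operator $x\partial_y-y\partial_x$ corresponds to $\mathbf v\cdot\mathbf u=(\omega_y/\omega_x-\omega_x/\omega_y)u_xu_y$. The surface integral in (C2) is then $4\pi G_Z/15$. Division by $\|\eta\|^2$ gives (18).

Finally, $\partial_x=\omega_x(2\mu_g)^{-1/2}\partial_{u_x}$, and the surface integral of $u_x^2$ is $4\pi/3$. This gives the momentum variance in (19) and completes the proof of Theorem 3.
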